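# Improving the Rogers–Bezdek bound for the surface area of Voronoi cells in unit ball packings by an exponential factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Bezdek proved that every Voronoi cell in a packing of unit balls in $\mathbf E^d$, $d\ge 8$, has surface area at least $d\omega_d/\widehat\sigma_d$, where $\omega_d$ is the volume of the unit ball. This bound, like that of Rogers, has order $2^{(0.5+o(1))d}d\omega_d$. We raise it to $2^{0.604d}d\omega_d$ for all large $d$. For all $d$ we prove the bound $c\,2^dd\omega_d/\tau_d$, where $\tau_d$ is the kissing number and $c>0$ is an absolute constant. A separate argument improves Bezdek's constant in each dimension $d\ge8$ and also applies to $d=7$. Finally, the exponent $0.604$ cannot be raised above $\frac12\log_2\frac{27}{8}=0.877\ldots$, and this is the true exponent if the classical lower bound for spherical codes is exponentially sharp.

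## 0. Introduction

The Voronoi cell of a ball in a packing of unit balls in $\mathbf E^d$ consists of the points for which its center is a nearest center. Rogers [12] proved that every such cell has volume at least $\omega_d/\sigma_d$. Here $\sigma_d$ is the fraction of a regular simplex of edge length $2$ covered by the unit balls around its vertices. Bezdek [1] proved the stronger statement that the surface area is at least $d\omega_d/\sigma_d$. In [2] he replaced $\sigma_d$ by a smaller number $\widehat\sigma_d$ for all $d\ge8$. Since $\widehat\sigma_d\ge2^{-d/2}$, these estimates never exceed $2^{d/2}$ times the corresponding quantity for the unit ball.

Much more is known about the density of a packing. Kabatiansky and Levenshtein [9] bounded it by $2^{-(0.599+o(1))d}$, and Cohn and Zhao [5] bounded it by $\tau_d/2^d$. The linear programming bound of Cohn and Elkies [3] is sharp for $d=8$ and $d=24$ ([15], [4]). Its exponent was found in [11] to be $\frac12\log_2(2\pi/e)=0.6044\ldots$, and Zubrilina [18] has improved this by a very small amount.

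These results control only the average volume of the cells. One cell can be smaller than the best possible average, as the regular dodecahedron shows in $\mathbf E^3$ ([8], [7]). We know of no published bound for the surface area of a single cell in dimension $d\ge 8$ that is better than the one in [2].

Let $\mathbf o$ be the origin, $B$ the unit ball around it, and $S(\cdot)$ the surface area. Throughout, $P$ is a bounded Voronoi cell of a unit ball packing in $\mathbf E^d$, $d\ge2$, and it belongs to the ball $B$. (Unbounded cells have infinite surface area.) Let $A(d,s)$ be the largest number of unit vectors in $\mathbf E^d$ with pairwise inner products at most $s$, so that $\tau_d=A(d,\frac12)$.

**Theorem 1.** *For all sufficiently large $d$, every Voronoi cell $P$ in a packing of unit balls in $\mathbf E^d$ satisfies*
$$S(P)\ge 2^{0.604d}\,d\omega_d .$$
*In fact, $P$ contains all but a fraction $e^{-10^{-5}d}$ of the sphere of radius $R_0=1.51994$ around its center.*

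The next theorem says that, up to a constant factor, the Cohn–Zhao bound holds in each cell separately.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $d\ge2$, every Voronoi cell $P$ in a packing of unit balls in $\mathbf E^d$ satisfies*
$$S(P)\ge c\,\frac{2^d}{\tau_d}\,d\omega_d .$$

For the third theorem we need a definition. A simplex $\operatorname{conv}\{\mathbf o,\mathbf w_1,\dots,\mathbf w_d\}$ is an *orthoscheme* if the vectors $\mathbf w_1,\mathbf w_2-\mathbf w_1,\dots,\mathbf w_d-\mathbf w_{d-1}$ are pairwise orthogonal. Let $W^{\square}$ be the orthoscheme with
$$\|\mathbf w_i\|^2=\frac{2i}{i+1}\quad(1\le i\le d-1),\qquad \|\mathbf w_d\|^2=2-\frac{2(d-2)}{d(d-1)},$$
and put
$$\sigma_d^{\square}=\frac{\operatorname{Vol}(W^\square\cap B)}{\operatorname{Vol}(W^\square)}.$$
The right triangle $T=\operatorname{conv}\{\mathbf w_{d-2},\mathbf w_{d-1},\mathbf w_d\}$ is isosceles, so it is one eighth of a square. Bezdek's $\widehat\sigma_d$ is the density of $B$ in the wedge obtained from $W^\square$ by replacing $T$ with $T\cap\sqrt{2d/(d+1)}\,B$.

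**Theorem 3.** *For all $d\ge7$, every Voronoi cell $P$ in a packing of unit balls in $\mathbf E^d$ satisfies $S(P)\ge d\omega_d/\sigma^\square_d$. Moreover, $\sigma_d^\square<\widehat\sigma_d$ for all $d\ge8$, and $\sigma^\square_7<\sigma_7$.*

Since $B\subset P$, we have $\operatorname{Vol}(P)\ge S(P)/d$. This gives the following.

**Corollary.** *The ratio $\operatorname{Vol}(P)/\omega_d$ is at least $1/\sigma_d^\square$ for $d\ge7$, at least $c\,2^d/\tau_d$ for $d\ge2$, and at least $2^{0.604d}$ for large $d$.*

Finally, we bound the possible improvement of Theorem 1. Recall the lower bound $A(d,s)\ge(1-s^2)^{-d/2+o(d)}$ of Chabauty, Shannon and Wyner (see [6], [14], [17]).

**Proposition.**

1. *For each $d\ge2$, some packing of unit balls in $\mathbf E^d$ has a Voronoi cell inside the ball of radius $\sqrt{27/8}$ around its center. This cell has $S(P)\le(27/8)^{(d-1)/2}d\omega_d$.*
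2. *Suppose that $A(d,s)\le(1-s^2)^{-d/2+o(d)}$ for each $s\in[\frac12,1)$. Then $\inf_P\,(S(P)/d\omega_d)^{1/d}\to\sqrt{27/8}$ as $d\to\infty$.*

**Remark 1.** By Theorem 1, for $R\le R_0$ the truncated cell $P\cap RB$ has surface area $(1-o(1))\,d\omega_dR^{d-1}$. This is asymptotically exact, since $P\cap RB\subset RB$. Taking $R=\sqrt{2d/(d+1)}$, we obtain the asymptotically sharp form of the estimate for truncated cells in [2, Remark 1].

**Remark 2.** One would like every cell to obey the Cohn–Elkies exponent $0.6044\ldots$, that is, to have Theorem 1 for all radii below $\sqrt{2\pi/e}=1.5203\ldots$. We do not prove this, and the Corollary gives no new bound for the density of packings. To reach that radius, our argument would need $A(d,s)\le2^{d/2+o(d)}$ at $s=1-e/2\pi$. By Salmon's theorem [13], the rate of Delsarte's linear programming bound at this $s$ is too large by about $2\cdot10^{-4}$. The gain in Theorem 3 is small; its purpose is to cover every dimension in the range of [2].

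Sections 1 and 2 estimate the part of a sphere that is cut off from $P$, and Sections 3 and 4 deduce Theorems 1 and 2. Counting centers in a randomly placed ball is the idea of [9] and [5]. Cap estimates like those of Section 1 were used by Laarhoven [10] for cells of random point sets. Theorem 1 uses a recent bound for spherical codes from [11] and [13]. Theorem 2 needs only [9], and with the bound for $\tau_d$ in [9] it already gives the exponent $0.598$.

Sections 5–7 prove Theorem 3 by refining the wedge method of [2]. The last section proves the Proposition.

## 1. The part of a sphere that lies outside a Voronoi cell

Let $Y$ be the set of centers of the packing other than $\mathbf o$. Thus $\|\mathbf y\|\ge2$ and $\|\mathbf y-\mathbf y'\|\ge2$ for distinct $\mathbf y,\mathbf y'\in Y$, and
$$P=\{\mathbf x:\langle\mathbf x,\mathbf y\rangle\le\tfrac12\|\mathbf y\|^2\text{ for all }\mathbf y\in Y\}.$$

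Let $\mu(R)$ be the fraction of the sphere $\operatorname{bd}(RB)$ that lies outside $P$. Surface area is monotone for convex bodies, so
$$S(P)\ge S(P\cap RB)\ge(1-\mu(R))\,d\omega_dR^{d-1}.\tag1$$

Put
$$m=\frac{d-1}2,\qquad\kappa=\frac{\omega_{d-1}}{d\omega_d}.$$
For $0<x\le1$, the cap $\{\mathbf v:\langle\mathbf v,\mathbf e\rangle\ge x\}$ of the unit sphere, where $\mathbf e$ is a unit vector, has normalized measure
$$C(x)=(d-1)\kappa\int_x^1(1-z^2)^{m-1}\,dz.$$
Multiplying the integrand by $z\le1$, and by $z/x\ge1$, we get
$$\kappa(1-x^2)^m\le C(x)\le\frac{\kappa}{x}(1-x^2)^m.\tag2$$

**Lemma 1.** *For $R>1$, with both sums taken over the points $\mathbf y\in Y$ with $\|\mathbf y\|<2R$,*
$$\mu(R)\le\kappa R\sum_{\mathbf y}\Big(1-\frac{\|\mathbf y\|^2}{4R^2}\Big)^m\le\kappa R\sum_{\mathbf y}\Big(\frac R{\|\mathbf y\|}\Big)^{d-1}\exp\Big[-m\Big(1-\frac{\|\mathbf y\|^2}{2R^2}\Big)^2\Big].$$

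*Proof.* A center $\mathbf y$ with $t=\|\mathbf y\|<2R$ cuts off a cap of measure $C(t/2R)$, and the other centers cut off nothing. Since $t/2R\ge1/R$, the first inequality follows from (2). The second follows from
$$1-\frac{t^2}{4R^2}=\frac{R^2}{t^2}\Big[1-\Big(1-\frac{t^2}{2R^2}\Big)^2\Big]$$
and $1-x\le e^{-x}$. $\square$

## 2. Counting centers in thin shells

For $L>1$, let $M(L)$ be the largest number of points of $Y$ in a closed ball of radius $L$ whose center is not in $Y$. Then
$$M(L)\le A\Big(d+1,\,1-\frac2{L^2}\Big),\qquad M(2)\le\tau_d.\tag3$$

To see the first inequality, lift the points vertically to a hemisphere of radius $L$ in $\mathbf E^{d+1}$. This does not decrease their distances. For the second, note that two points of $Y$ in a ball of radius $2$ span a longest side of the triangle they form with its center. Hence they are seen from the center at an angle of at least $\pi/3$.

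**Lemma 2.** *Let $1<L\le r$ and $\ell=\max\big\{8L^2/d,\ 4L\sqrt{(r^2-L^2)/d}\,\big\}$. Then*
$$\kappa\sum_{\mathbf y\in Y,\ r^2\le\|\mathbf y\|^2\le r^2+\ell}\Big(\frac L{\|\mathbf y\|}\Big)^{d-1}\le\sqrt e\,M(L).$$

*Proof.* Let $b$ be the positive solution of $b^2-2Lb/\sqrt d=r^2-L^2$. Then $b\ge2L/\sqrt d$ and $b\ge\sqrt{r^2-L^2}$, so $4Lb/\sqrt d\ge\ell$. Therefore, if $\mathbf y$ occurs in the sum and $t=\|\mathbf y\|$, the number
$$v=\frac{t^2-L^2-b^2}{2Lb}$$
satisfies $|v|\le1/\sqrt d$.

Choose $\mathbf z$ uniformly at random on the sphere of radius $b$ around $\mathbf o$. We have $\|\mathbf z-\mathbf y\|\le L$ exactly when the cosine of the angle between $\mathbf z$ and $\mathbf y$ is at least
$$x=\frac{t^2+b^2-L^2}{2tb}>0.$$
Direct computation gives $1-x^2=(L^2/t^2)(1-v^2)$. By (2), this event has probability at least
$$\kappa(L/t)^{d-1}(1-1/d)^m\ge e^{-1/2}\kappa(L/t)^{d-1}.$$
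Almost surely, at most $M(L)$ of these events occur together. Taking expectations proves the lemma. $\square$

In particular, let $I\subset[L^2,16]$ be an interval. Covering it by $O(d)$ intervals of length $8L^2/d$, we obtain
$$\kappa\sum_{\|\mathbf y\|^2\in I}\Big(\frac L{\|\mathbf y\|}\Big)^{d-1}\le O(d)\,M(L),\tag4$$
with an absolute implied constant.

## 3. Proof of Theorem 1

We use the following bound for spherical codes. It is the optimized form of the bounds in [11, Chapter 2]. Salmon [13, Theorem 1.1] showed that it is the exact rate of Delsarte's linear programming bound. We write it in the form given in [18, Section 2.1].

*For $0<k<1$, let $K,E$ be the complete elliptic integrals of the first and second kind with modulus $k$, and let $K',E'$ be those with modulus $\sqrt{1-k^2}$. Put*
$$s=\frac{K-E}{kK},\qquad\varepsilon=\frac12\ln\big(E+(k-1)K\big)-\frac14\ln k+\frac K{2\pi}\big((1+k^2)K'-2E'\big).$$
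*Then*
$$\limsup_{d\to\infty}\frac1d\ln A(d,s)\le\frac12\ln\frac e{\pi(1-s)}+\varepsilon.\tag5$$

We need three values of $k$. In the table, $L^2=2/(1-s)$, and the entries are rounded.

| $j$ | $k^2$ | $K$ | $E$ | $K'$ | $E'$ | $s_j$ | $L_j^2$ | $\varepsilon_j$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.70 | 2.075363 | 1.241671 | 1.713889 | 1.445363 | 0.4801 | 3.847 | 0.00095 |
| 2 | 0.80 | 2.257205 | 1.178490 | 1.659624 | 1.489035 | 0.5343 | 4.295 | 0.00038 |
| 3 | 0.84 | 2.359264 | 1.150656 | 1.640000 | 1.505942 | 0.5589 | 4.535 | 0.00023 |

Let $R=R_0=1.51994$. Then
$$R>2^{0.604}=1.519924\ldots,\qquad 2R^2>4.62,\qquad\ln\frac{eR^2}{2\pi}<-0.00053.$$
Split the second sum in Lemma 1 according to which of the intervals
$$I_1=[4,\,4.3),\qquad I_2=[4.3,\,4.54),\qquad I_3=[4.54,\,4R^2)$$
contains $\|\mathbf y\|^2$. By the table, $I_j\subset[L_j^2,16]$. On $I_j$ we have $(1-\|\mathbf y\|^2/2R^2)^2\ge\delta_j$, where
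$$\delta_1=0.0047,\qquad\delta_2=0.00029,\qquad\delta_3=0.$$

By (4), (3) and (5), the contribution of $I_j$ to the bound for $\mu(R)$ is at most
$$O(d)\Big(\frac R{L_j}\Big)^{d-1}e^{-m\delta_j}A(d+1,s_j)\le\exp\Big[\frac d2\Big(\ln\frac{eR^2}{2\pi}+2\varepsilon_j-\delta_j\Big)+o(d)\Big].$$
The term $o(d)$ does not depend on the packing. For $j=1,2,3$, the expression in the inner parentheses is smaller than, respectively,
$$-0.00053+0.00200-0.0047,\qquad-0.00053+0.00078-0.00029,\qquad-0.00053+0.00048.$$
Each of these is at most $-4\cdot10^{-5}$. Hence $\mu(R_0)\le e^{-10^{-5}d}$ for all large $d$.

Since $R_0>2^{0.604}$, inequality (1) now gives $S(P)\ge2^{0.604d}d\omega_d$ for all large $d$. $\square$

## 4. Proof of Theorem 2

We claim that there is an absolute constant $C_0\ge1$ such that
$$\mu(R)\le C_0\,\tau_d\,(R/2)^{d-1}\qquad\text{for }\tfrac32\le R\le2.\tag6$$
By Lemma 1, it suffices to show that
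$$\kappa\sum_{\|\mathbf y\|<4}\Big(\frac2{\|\mathbf y\|}\Big)^{d-1}\exp\Big[-m\Big(1-\frac{\|\mathbf y\|^2}{2R^2}\Big)^2\Big]=O(\tau_d).$$
We take $L=2$, so that $M(L)\le\tau_d$. Note that $4.5\le2R^2\le8$.

If $\|\mathbf y\|^2\le4.25$, the exponential factor is at most $e^{-m/324}$. By (4), these centers contribute $O(de^{-m/324})\,\tau_d=O(\tau_d)$.

Next, cover $[4.25,16]$ by consecutive intervals of length $4/\sqrt d$, starting at $4.25$. Lemma 2 applies to each of them, because $\ell\ge8\sqrt{0.25/d}=4/\sqrt d$. For each integer $j\ge0$, at most four of the intervals have distance from $2R^2$ in $[4j/\sqrt d,\,4(j+1)/\sqrt d)$. On such an interval the exponential factor is at most
$$\exp\Big(-\frac{16j^2m}{64d}\Big)\le e^{-j^2/16}.$$
So these centers contribute at most $4\sqrt e\,\tau_d\sum_{j\ge0}e^{-j^2/16}=O(\tau_d)$. This proves (6).

Now define $R$ by $C_0\tau_d(R/2)^{d-1}=\frac12$. Then $R<2$. By [9], $\tau_d\le2^{0.402d}$ for large $d$. As $2^{0.598}>\frac32$, it follows that $R\ge\frac32$ for large $d$. For such $d$, (1) and (6) give
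$$S(P)\ge\frac12\,d\omega_dR^{d-1}=\frac1{8C_0}\cdot\frac{2^d}{\tau_d}\,d\omega_d.$$
In the finitely many remaining dimensions, use $S(P)\ge d\omega_d$ and decrease the constant. $\square$

## 5. Some metric properties of the faces near the center

For a face $F$ of $P$, including $F=P$, let $\mathbf c_F$ be the point of $\operatorname{aff}F$ nearest to $\mathbf o$. We call $F$ *near* if $\|\mathbf c_F\|^2<2$, and in that case we put
$$u_F=\frac1{2-\|\mathbf c_F\|^2}.$$
Every face containing a near face is near.

The next lemma contains Rogers' distance estimates and Lemmas 1 and 2 of [2]. Its first inequality says that the near faces are acute-angled when $\sqrt2B$ is viewed as the Klein model of hyperbolic space. That acute angles pass to faces is classical (see [16]), but we give a direct proof.

**Lemma 3.** *Let $F$ be a near face of codimension $k$. Then $u_F\ge(k+1)/2$. Moreover, there are finitely many vectors $\mathbf p_i$ parallel to $\operatorname{aff}F$ such that*
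$$F=\{\mathbf x\in\operatorname{aff}F:\langle\mathbf x-\mathbf c_F,\mathbf p_i\rangle\le1\text{ for all }i\}$$
*and*
$$\langle\mathbf p_i,\mathbf p_j\rangle\le u_F\quad(i\ne j),\qquad\|\mathbf p_i\|^2\le u_F+2u_F^2.\tag7$$
*In particular, $\mathbf c_F\in\operatorname{relint}F$.*

*Proof.* We use induction on $k$. For $F=P$ we have $u_F=\frac12$. Take the vectors $2\mathbf y/\|\mathbf y\|^2$ for the centers $\mathbf y$ that define facets. Their norms are at most $1$. Since $(\|\mathbf y\|^2-4)(\|\mathbf y'\|^2-4)\ge0$, we also have
$$\frac{4\langle\mathbf y,\mathbf y'\rangle}{\|\mathbf y\|^2\|\mathbf y'\|^2}\le\frac{2(\|\mathbf y\|^2+\|\mathbf y'\|^2-4)}{\|\mathbf y\|^2\|\mathbf y'\|^2}\le\frac12 .$$

Suppose that the lemma holds for $F$, and let $G$ be a near facet of $F$, defined by the vector $\mathbf p_0$. Write $u=u_F$, $u'=u_G$ and $q=\|\mathbf p_0\|^2$. Then $\mathbf c_G=\mathbf c_F+\mathbf p_0/q$, so $1/u'=1/u-1/q$. Hence $q>u$ and
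$$u'=\frac{uq}{q-u}=u+\frac{u^2}{q-u}\ge u+\frac12 .$$

For $i\ne0$ put $t_i=\langle\mathbf p_0,\mathbf p_i\rangle$, so that $t_i\le u<q$. On $\operatorname{aff}G$, the $i$-th inequality becomes $\langle\mathbf x-\mathbf c_G,\mathbf p_i'\rangle\le1$, where
$$\mathbf p_i'=\frac{q\mathbf p_i-t_i\mathbf p_0}{q-t_i}.$$
Expanding, we find for all $i,j\ne0$ that
$$\langle\mathbf p_i',\mathbf p_j'\rangle-u'=\frac{q^2}{(q-t_i)(q-t_j)}\Big[\langle\mathbf p_i,\mathbf p_j\rangle-u-\frac{(u-t_i)(u-t_j)}{q-u}\Big].$$
For $i\ne j$ the right side is nonpositive. For $i=j$ it is at most $2u^2q^2/(q-u)^2=2u'^2$. This is (7) for $G$. $\square$

It follows that every face $F$ of codimension $k$, near or not, satisfies
$$\operatorname{dist}(\mathbf o,F)^2\ge\frac{2k}{k+1}.\tag8$$

**Lemma 4.** *Let $d\ge7$, let $F$ be a near $2$-dimensional face, and put $a=(u_F+2u_F^2)^{-1/2}$. Then all side lines of $F$ have distance at least $a$ from $\mathbf c_F$, and at most four of them have distance less than $\sqrt2\,a$.*

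*Proof.* The side line given by $\mathbf p_i$ has distance $1/\|\mathbf p_i\|$ from $\mathbf c_F$. By (7), this is at least $a$. If two side lines have distance less than $\sqrt2a$, then the cosine of the angle between their outer normals is less than
$$2a^2u_F=\frac2{2u_F+1}\le\frac2d\le\frac27<\cos\frac{2\pi}5 .$$
Five directions in a plane cannot have all their pairwise angles greater than $2\pi/5$. $\square$

## 6. Maximum surface density in wedges

Let $Q$ be a compact convex $(d-1)$-dimensional set in a hyperplane at distance $h\ge1$ from $\mathbf o$. The *surface density* of the cone $\operatorname{conv}(\{\mathbf o\}\cup Q)$ is the area of the radial projection of $Q$ to the unit sphere, divided by the area of $Q$. It equals the mean value of $h\|\mathbf x\|^{-d}$ over $Q$. For $h=1$ it also equals the volume density of $B$ in the cone, so the surface density of $W^\square$ is $\sigma^\square_d$.

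We quote the following result from [1, Theorem 1]; see also [2, Lemma 5].

**Lemma 5 (Bezdek's Lemma of Comparison).** *Let $U=\operatorname{conv}\{\mathbf o,\mathbf u_1,\dots,\mathbf u_d\}$ be an orthoscheme. Let $V=\operatorname{conv}\{\mathbf o,\mathbf v_1,\dots,\mathbf v_d\}$ be a $d$-simplex with $\|\mathbf v_i\|=\operatorname{dist}(\mathbf o,\operatorname{conv}\{\mathbf v_i,\dots,\mathbf v_d\})$ for $i\le d-1$. If $1\le\|\mathbf u_i\|\le\|\mathbf v_i\|$ for all $i$, then the surface density of $V$ is at most that of $U$.*

Let $F_2\subset F_3\subset\dots\subset F_{d-1}$ be faces of $P$, indexed by dimension, with $F_2$ near. Put $\mathbf r_k=\mathbf c_{F_{d-k}}$ for $1\le k\le d-2$, and $\mathbf c=\mathbf r_{d-2}$. These points lie in the relative interiors of their faces. Together with $\mathbf o$ they span a $(d-2)$-dimensional orthoscheme perpendicular to $\operatorname{aff}F_2$.

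For a convex domain $Z\subset\operatorname{aff}F_2$, define the *wedge*
$$W(Z)=\operatorname{conv}(\{\mathbf o,\mathbf r_1,\dots,\mathbf r_{d-3}\}\cup Z).$$
The points of its $(d-1)$-dimensional base can be written as
$$\mathbf x=\lambda_1\mathbf r_1+\dots+\lambda_{d-3}\mathbf r_{d-3}+\lambda\mathbf z,$$
where $\mathbf z\in Z$ and the coefficients are nonnegative with sum $1$. The area element is a constant multiple of $\lambda^2\,d\lambda_1\cdots d\lambda_{d-3}\,d\mathbf z$. Also,
$$\|\mathbf x\|^2=\|\mathbf x_0\|^2+\lambda^2\|\mathbf z-\mathbf c\|^2,\qquad\text{where }\ \mathbf x_0=\sum_k\lambda_k\mathbf r_k+\lambda\mathbf c .$$
Hence the surface density of $W(Z)$ is
$$\frac1{\operatorname{area}Z}\int_ZD(\|\mathbf z-\mathbf c\|^2)\,d\mathbf z,\qquad D(t)=\|\mathbf r_1\|\,\mathbb E\big(\|\mathbf x_0\|^2+\lambda^2t\big)^{-d/2}.\tag9$$
The expectation is over the coefficients, with density proportional to $\lambda^2$. The function $D$ does not depend on $Z$, and it is strictly decreasing and convex.

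**Lemma 6.** *For $d\ge7$, the surface density of $W(F_2)$ is at most $\sigma_d^\square$.*

*Proof.* Let $u=u_{F_2}$, and let $a$ be as in Lemma 4. In $\operatorname{aff}F_2$, take a square $N$ with center $\mathbf c$ and inradius $a$, and let $G$ be its circumscribed disc. Let $\gamma$ be the surface density of $W(N)$, and put $\varphi(\mathbf z)=D(\|\mathbf z-\mathbf c\|^2)-\gamma$. Then $\int_N\varphi=0$.

The mean of $\|\mathbf z-\mathbf c\|^2$ over $N$ is $2a^2/3$. Jensen's inequality therefore gives $\gamma\ge D(2a^2/3)>D(a^2)$. So $\varphi(\mathbf z)<0$ whenever $\|\mathbf z-\mathbf c\|\ge a$.

The set $G\setminus N$ consists of four non-overlapping congruent circular segments; let $H$ be one of them. By Lemma 4, the set $G\setminus F_2$ is covered by at most four circular segments, each contained in a rotated copy of $H$. Thus
$$\int_{F_2}\varphi\le\int_{F_2\cap G}\varphi\le\int_G\varphi+4\int_H(-\varphi)=\int_N\varphi=0 .$$
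By (9), the surface density of $W(F_2)$ is at most $\gamma$.

It remains to bound $\gamma$. The wedge $W(N)$ splits into eight congruent orthoschemes. Their vertices other than $\mathbf o$ are $\mathbf r_1,\dots,\mathbf r_{d-2}$, the midpoint of a side of $N$, and an endpoint of that side. The squared norms of the last two vertices are
$$\|\mathbf c\|^2+a^2=2-\frac2{2u+1},\qquad\|\mathbf c\|^2+2a^2=2-\frac{2u-1}{u(2u+1)} .$$
Both expressions increase for $u\ge2$. At $u=(d-1)/2$ they equal $\|\mathbf w_{d-1}\|^2$ and $\|\mathbf w_d\|^2$, respectively. By Lemma 3 we have $u\ge(d-1)/2$, and by (8) we have $\|\mathbf r_k\|\ge\|\mathbf w_k\|$ for $k\le d-2$. Lemma 5 now gives $\gamma\le\sigma_d^\square$. $\square$

## 7. Proof of Theorem 3

For each flag $F_0\subset\dots\subset F_{d-1}$ of $P$, let $\mathbf r_k$ be the point of $F_{d-k}$ nearest to $\mathbf o$. By [12], the nondegenerate simplices $\operatorname{conv}\{\mathbf o,\mathbf r_1,\dots,\mathbf r_d\}$ tile $P$. We distinguish two cases.

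1. Suppose that $F_2$ is near. Then the simplices that share the subflag $F_2\subset\dots\subset F_{d-1}$ together form the wedge $W(F_2)$. Its surface density is at most $\sigma^\square_d$ by Lemma 6.
2. Suppose that $F_2$ is not near. Then $\mathbf r_{d-2},\mathbf r_{d-1},\mathbf r_d$ have norms at least $\sqrt2>\|\mathbf w_d\|$. Together with (8), this gives $\|\mathbf r_k\|\ge\|\mathbf w_k\|$ for all $k$. By Lemma 5, the simplex has surface density at most $\sigma_d^\square$.

The bases of these wedges and simplices tile $\operatorname{bd}P$, and their radial projections tile the unit sphere. Hence $d\omega_d\le\sigma_d^\square\,S(P)$.

To compare the constants, apply (9) with $\mathbf r_k=\mathbf w_k$. Then $\sigma_d^\square$ and $\widehat\sigma_d$ are the means of $D(\|\mathbf z-\mathbf c\|^2)$ over $T$ and over $T\cap\sqrt{2d/(d+1)}\,B$, respectively. Since $\|\mathbf w_d\|^2>2d/(d+1)$, the part of $T$ outside that ball has positive area. The integrand is smaller on this part than anywhere on the rest of $T$. Thus $\sigma^\square_d<\widehat\sigma_d$.

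Similarly, $\sigma_d$ is the mean over the triangle obtained from $T$ by shortening the leg $\mathbf w_{d-1}\mathbf w_d$ until the last vertex has norm $\sqrt{2d/(d+1)}$. The affine map that does this moves almost every point of $T$ closer to $\mathbf c$. Hence $\sigma^\square_d<\sigma_d$, in particular for $d=7$. $\square$

## 8. Proof of the Proposition

(1) Let $Y$ be a maximal subset of the sphere of radius $\sqrt6$ around $\mathbf o$ with pairwise distances at least $2$. The unit balls around the points of $Y\cup\{\mathbf o\}$ form a packing.

Let $\mathbf x\in P$ with $\mathbf x\ne\mathbf o$. By maximality, some $\mathbf y\in Y$ lies within distance $2$ of $\sqrt6\,\mathbf x/\|\mathbf x\|$. The cosine of the angle between $\mathbf x$ and $\mathbf y$ is then at least $\frac23$. Therefore
$$\tfrac23\sqrt6\,\|\mathbf x\|\le\langle\mathbf x,\mathbf y\rangle\le\tfrac12\|\mathbf y\|^2=3,$$
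which gives $\|\mathbf x\|\le\sqrt{27/8}$. The bound for $S(P)$ follows from the monotonicity of surface area.

(2) Fix $R$ with $1<R<\sqrt{27/8}$, and put $s(r)=1-2/r^2$. On $r\ge2$, the function $r/(2s(r))$ has its minimum $\sqrt{27/8}$ at $r=\sqrt6$. Hence $1-r^2/4R^2<1-s(r)^2$ for all $r\in[2,2R]$. By compactness, there is a partition $2=r_0<\dots<r_n=2R$ such that
$$1-\frac{r_i^2}{4R^2}<1-s(r_{i+1})^2\qquad(0\le i<n).$$

The first inequality of Lemma 1, together with (3), gives
$$\mu(R)\le\kappa R\sum_{i=0}^{n-1}A\big(d+1,s(r_{i+1})\big)\Big(1-\frac{r_i^2}{4R^2}\Big)^m .$$
Under the hypothesis, every term tends to $0$ exponentially fast, uniformly in the packing. By (1), we get $\liminf_{d\to\infty}\inf_P(S(P)/d\omega_d)^{1/d}\ge R$. Letting $R\to\sqrt{27/8}$ and using part (1) completes the proof. $\square$
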